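\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}

\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Nor}{\operatorname{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\wt}{\widetilde}

\title[Three-cycles and maximal subgroups]
{Three-cycles and maximal subgroups \\ of topological full groups}
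\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Matui's two maximality theorems
for subgroups of topological full groups
that come from factor maps and from cyclic actions of prime order.
The generation statements behind both theorems are reduced to
computations with three-cycles in finite alternating groups.
For factor maps, one commutator identity takes the place of
the case analysis at a two-point fiber.
The identity holds for fibers of any size,
so the criteria extend to all prime factor maps with principal target
and to coverings of any prime degree.
The latter extension answers a question of Matui.
\end{abstract}

\maketitle

\section{Introduction}

The topological full group of an ample groupoid consists of
the homeomorphisms of the unit space that can be pieced together
from bisections.
For minimal systems this group remembers the dynamics,
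as was shown by Giordano, Putnam and Skau for $\Z$ actions \cite{GPS99}
and by Matui for groupoids \cite{Ma15}.
Its commutator subgroup is often simple,
and the first finitely generated infinite simple amenable groups
were found among such subgroups \cite{Ma06,JM13}.
Nekrashevych \cite{Ne19} organized much of the theory around
the finite alternating groups contained in a full group.

Grigorchuk and Vorobets \cite{GV26} studied maximal subgroups of
full groups that stabilize closed sets or clopen partitions.
Matui \cite{Ma26a} found two further sources of maximal subgroups,
factor maps and subgroupoids,
and showed that in both cases maximality is decided in the abelianization.
The purpose of this paper is to prove his two main theorems
by a shorter and more elementary argument.

Call a groupoid \emph{admissible} if it is minimal, effective and ample,
has a Cantor unit space, and is almost finite or purely infinite.
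We denote its topological full group by $\sF(\cG)$
and put $\sD(\cG):=[\sF(\cG),\sF(\cG)]$.
For a group $G$, the abelianization is $H_1(G)$
and the normalizer of a subgroup $A$ is $\Nor(G,A)$.

The first theorem concerns the embedding $\pi^*:\sF(\cH)\to\sF(\cG)$
given by a factor map $\pi:\cG\to\cH$.
Factor maps and their primeness are defined in Section~\ref{subsec:factor}.

\begin{maintheorem}\label{main:factor}
Let $\cG$ and $\cH$ be admissible, and let $\pi:\cG\to\cH$ be
a factor map of one of the following kinds.
\begin{itemize}
\item[(a)] $\pi:\cG^{(0)}\to\cH^{(0)}$ is a covering map of prime degree.
\item[(b)] $\pi$ is prime, and either $\cH$ is principal or
$\pi:\cG^{(0)}\to\cH^{(0)}$ is open.
\end{itemize}
Write $H_1(\pi^*):H_1(\sF(\cH))\to H_1(\sF(\cG))$ for the induced map.
\begin{enumerate}
\item Maximality of $\pi^*(\sF(\cH))$ in $\sF(\cG)$ is equivalent to
surjectivity of $H_1(\pi^*)$.
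\item Maximality of $\pi^*(\sD(\cH))$ in $\sD(\cG)$ is equivalent to
injectivity of $H_1(\pi^*)$.
\item The normalizer of $\pi^*(\sD(\cH))$ in $\sF(\cG)$ is $\pi^*(\sF(\cH))$.
Its intersection with $\sD(\cG)$ is the only maximal subgroup of $\sD(\cG)$
that contains $\pi^*(\sD(\cH))$.
\end{enumerate}
\end{maintheorem}

In \cite{Ma26a} this is proved for coverings of degree two,
and for prime maps with principal target
whose fibers have at most two points.
Our proof has no use for these bounds.
In particular, Proposition~\ref{prop:factor} gives a positive answer
to the question in \cite[Remark 3.17]{Ma26a}
about skew products by $\Z/p$ for odd primes $p$.

The second theorem concerns a groupoid inside its semidirect product.

\begin{maintheorem}\label{main:sub}
Let $p$ be prime and let $\lambda:\Z/p\curvearrowright\cG$ be an action
which is free on $\cG^{(0)}$.
Suppose that $\cG$ and $\cH:=\cG\rtimes_\lambda\Z/p$ are admissible,
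and denote by $\iota$ and $\iota_*$ the inclusions
$\cG\subset\cH$ and $\sF(\cG)\subset\sF(\cH)$.
\begin{enumerate}
\item The following are equivalent:
$\sF(\cG)\rtimes_\lambda\Z/p$ is maximal in $\sF(\cH)$;
the map $H_1(\iota_*)$ on abelianizations is surjective;
the map $H_1(\iota):H_1(\cG)\to H_1(\cH)$ on groupoid homology is surjective.
\item Exactly one maximal subgroup of $\sD(\cH)$ contains $\sD(\cG)$,
namely $\Nor(\sD(\cH),\sD(\cG))$.
\item Suppose that $\lambda_a\in\sD(\cH)$ for all $a$,
as is always the case for odd $p$.
Then maximality of $\sD(\cG)\rtimes_\lambda\Z/p$ in $\sD(\cH)$
is equivalent to injectivity of $H_1(\iota_*)$.
\end{enumerate}
\end{maintheorem}

As in \cite{Ma26a}, each theorem rests on a generation statement:
a group $\Gamma$ containing the smaller commutator subgroup
either lies in the candidate maximal subgroup
or contains the larger commutator subgroup.
The proofs in \cite{Ma26a} take an element $\gamma\in\Gamma$
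outside the candidate and correct it until it has a convenient local form.
They require extending bisections to elements of a commutator subgroup,
which is achieved there by means of cancellation,
Kakutani invariance and Li's exact sequence
\cite[Lemmas 2.9 and 2.10]{Ma26a}.
We leave $\gamma$ as it is and use it only to conjugate small three-cycles.

For a factor map, such a conjugate is a locally constant function $f$
from a clopen subset of $\cG^{(0)}$ to a finite alternating group,
and $\Gamma$ also contains the constant functions.
Let $a,b,c,d$ be four letters that $f$ never moves, and let $e$ be a fifth.
Then
\begin{equation}\label{eq:key}
\bigl[\,f(z)\,(e\ a\ b)\,f(z)^{-1},\ (e\ c\ d)\,\bigr]=
\begin{cases}
(e\ a\ c) & \text{if $f(z)$ fixes $e$,}\\
1 & \text{otherwise,}
\end{cases}
\end{equation}
because the first entry is the cycle $(f(z)e\ \ a\ \ b)$,
which in the second case is disjoint from $(e\ c\ d)$.
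Thus $\Gamma$ contains a three-cycle cut down to a clopen set,
and this set can be made to split a fiber.
This replaces the two corrections and three cases of
\cite[Lemma 3.11]{Ma26a}.
For a semidirect product, $p$ conjugated three-cycles
link the $p$ layers directly,
which replaces \cite[Lemmas 5.7--5.9 and Proposition 5.10]{Ma26a}.
In both settings the normalizers are then obtained formally.

No result of \cite{Ma26a} is assumed.
The proofs quote three facts about groupoids:
the simplicity of $\sD(\cG)$,
the density of units with trivial isotropy, and Li's exact sequence.
The last is needed only for the clause of Theorem~\ref{main:sub}
that mentions groupoid homology.

Several ideas are borrowed.
From \cite{Ma26a} we keep the reduction to a generation statement,
the use of primeness through the Stone space of a Boolean algebra,
the auxiliary arrows at the end of Proposition~\ref{prop:factor},
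and the plan of joining layers along a generator of $\Z/p$.
Our towers are Nekrashevych's multisections with a chosen base,
and intersecting clopen sets by commutators is also taken from \cite{Ne19}.
Groups of locally constant functions into a finite simple group are
Boolean powers \cite{NY65},
and \eqref{eq:key} is an explicit substitute for
Scott's lemma on subdirect products of simple groups \cite{Sc80}.
The manipulation of overlapping three-cycles goes back to
Jordan and Bochert; see \cite[Section 3.3]{DM96}.

Among related results, Belk, Bleak, Quick and Skipper \cite{BBQS}
obtain maximal subgroups of Thompson's group $V$ from type systems.
Matui treats closed-set stabilizers in \cite{Ma26b}.
In \cite{Ma26c} he proves a generation theorem for
prime minimal subgroupoids of groupoids of shifts of finite type,
using an equivalence relation on finite paths defined by local three-cycles.
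Our Proposition~\ref{prop:sub} is close to that argument in spirit.

Section~\ref{sec:prelim} sets up towers
and proves the two lemmas common to both theorems.
Theorem~\ref{main:factor} is proved in Section~\ref{sec:factor}
and Theorem~\ref{main:sub} in Section~\ref{sec:sub}.

\section{Preliminaries}\label{sec:prelim}

Permutations are composed from right to left,
and $[\alpha,\beta]:=\alpha\beta\alpha^{-1}\beta^{-1}$.
We write $\Sym(J)$ and $\Alt(J)$
for the symmetric and alternating groups of a finite set $J$.

\subsection{Ample groupoids and their full groups}

Groupoids are second countable, locally compact, Hausdorff and \'etale,
with source map $s$ and range map $r$.
A bisection is a subset on which $s$ and $r$ are injective,
and $\cG$ is ample if the compact open bisections form a basis.
It is minimal if all orbits are dense,
principal if all isotropy groups are trivial,
and effective if the interior of $\{g\mid r(g)=s(g)\}$ is $\cG^{(0)}$.
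Effectiveness is equivalent to the density of
the units with trivial isotropy \cite[Proposition 3.6]{Re08}.
If $\cG$ is minimal and $\cG^{(0)}$ is a Cantor set,
each orbit meets each nonempty open set in infinitely many points.

Let $\cG$ be admissible and put $X:=\cG^{(0)}$.
We regard $\sF(\cG)$ as the group of compact open bisections $\gamma$
with $s(\gamma)=r(\gamma)=X$;
by effectiveness it acts faithfully on $X$.
For a bisection $U$ and an arrow $g$ with $r(g)\in s(U)$,
we write $Ug$ for the unique product $ug$ with $u\in U$.
In particular, $\gamma x$ is the \emph{arrow} of $\gamma$ with source $x$,
and $g\mapsto\gamma g$ is a permutation of $s^{-1}(x)$.
A transposition is an element
\[
\tau_U:=U\cup U^{-1}\cup\bigl(X\setminus(s(U)\cup r(U))\bigr),
\]
where $U$ is a compact open bisection with $s(U)\cap r(U)=\emptyset$.

For groupoid homology and the index homomorphism
$I_\cG:\sF(\cG)\to H_1(\cG)$, $\gamma\mapsto[1_\gamma]$,
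see \cite[Sections 3 and 7]{Ma12}.
Almost finiteness \cite[Definition 6.2]{Ma12} and
pure infiniteness \cite[Definition 4.9]{Ma15}
enter our proofs only through the next two theorems.

\begin{theorem}[{\cite[Theorems 4.7 and 4.16]{Ma15}}]\label{simple}
If $\cG$ is admissible, then $\sD(\cG)$ is simple.
\end{theorem}

\begin{theorem}[{\cite[Corollary E and Section 2.1]{Li25}}]\label{Li}
If $\cG$ is admissible, then the sequence
\[
H_0(\cG,\Z/2)\longrightarrow H_1(\sF(\cG))
\longrightarrow H_1(\cG)\longrightarrow0
\]
is exact, where the first map sends $[1_{r(U)}]$ to $[\tau_U]$
and the second is induced by $I_\cG$.
\end{theorem}

Every clopen set is a finite disjoint union of sets $r(U)$ of this form.
Hence Theorem~\ref{Li} says that $I_\cG$ is surjective
and that its kernel is generated by $\sD(\cG)$ and the transpositions.

\subsection{Factor maps}\label{subsec:factor}

A factor map $\pi:\cG\to\cH$ of ample groupoids is
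a continuous homomorphism which is proper and surjective
and maps $r^{-1}(x)$ bijectively onto $r^{-1}(\pi(x))$ for each unit $x$.
By inversion, $r$ may be replaced with $s$ here.
Taking preimages under $\pi$ sends compact open bisections
to compact open bisections and respects products, sources and ranges.
This gives the embedding $\pi^*(\gamma):=\pi^{-1}(\gamma)$ of full groups.
A factor map that is injective on units is a proper continuous bijection,
and hence an isomorphism.

Following \cite{Ma26a}, a factor map $\pi$ other than an isomorphism is
called \emph{prime} if, whenever it is a composite of factor maps
$\cG\to\cK\to\cH$ with $\cK$ effective and ample,
one of the two is an isomorphism.

\subsection{Towers and frames}

Let $\cG$ be admissible with unit space $X$.
A \emph{tower} is a finite family $T=(T_i)_{i\in J}$ of
compact open bisections with a common source $B$
and pairwise disjoint ranges.
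We call $B$ the base (it may be empty) and $\#J$ the height.
For a locally constant $f:B\to\Sym(J)$, let $T(f)\in\sF(\cG)$ consist of
the arrows
\[
(T_{f(x)i}\,x)(T_i\,x)^{-1}\qquad(x\in B,\ i\in J)
\]
and the units outside $\bigcup_ir(T_i)$.
The map $f\mapsto T(f)$ is an injective homomorphism.
For $\sigma\in\Sym(J)$ and a clopen set $P\subset X$, we write $T(\sigma,P)$
for $T(f)$, where $f$ is $\sigma$ on $B\cap P$ and $1$ elsewhere.
We abbreviate $T(\sigma,X)$ to $T(\sigma)$.
Since $\Alt(J)$ is the commutator subgroup of $\Sym(J)$,
we have $T(\sigma,P)\in\sD(\cG)$ for even $\sigma$.

For $\gamma\in\sF(\cG)$ and a compact open bisection $V$,
the families $\gamma T:=(\gamma T_i)_i$ and $TV:=(T_iV)_i$ are towers.
When $V\subset X$, the tower $TV$ is the restriction of $T$ to $B\cap V$.
From the definition,
\begin{equation}\label{eq:conj}
\gamma\,T(f)\,\gamma^{-1}=(\gamma T)(f).
\end{equation}

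A \emph{frame} at $x\in X$ is a finite subset $E\subset s^{-1}(x)$
on which $r$ is injective.
A tower \emph{through} $E$ is a tower $(T_e)_{e\in E}$ with $e\in T_e$.
Such towers exist, and any two of them have the same restriction to
some clopen neighborhood of $x$.

\begin{definition}
Fix a subgroup $\Gamma\subset\sF(\cG)$.
A frame $E$ is \emph{good} if some tower $T$ through $E$ satisfies
$T(\sigma,P)\in\Gamma$ for all $\sigma\in\Alt(E)$ and all clopen $P\subset X$.
\end{definition}

Every tower through a good frame has this property
once its base is made small enough.

\begin{lemma}\label{good}
\begin{enumerate}
\item If $E$ is good, then so are its subsets
and the frames $\gamma E$ for $\gamma\in\Gamma$.
\item A frame is good if it is the union of two intersecting good frames,
each with at least three elements.
\item If all frames with three elements are good,
then $\sD(\cG)\subset\Gamma$.
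\end{enumerate}
\end{lemma}

\begin{proof}
(1) This follows from the definition and \eqref{eq:conj}.

(2) Take a tower through $E\cup E'$ with a small base,
and use the standard fact that $\Alt(E)$ and $\Alt(E')$ generate
$\Alt(E\cup E')$ when $E\cap E'\neq\emptyset$ and $\#E,\#E'\geq3$.

(3) The elements $T(\sigma)$, with $T$ of height three and $\sigma$ even,
generate a nontrivial normal subgroup of $\sD(\cG)$ by \eqref{eq:conj}.
By Theorem~\ref{simple} they generate $\sD(\cG)$.
For such a $T$, the frame $\{T_ix\}_i$ is good at every point $x$ of the base.
By compactness the base has a finite clopen partition into sets $P$
with $T(\sigma,P)\in\Gamma$, and $T(\sigma)$ is the product of these elements.
\end{proof}

\subsection{From generation to maximality}

The passage from the generation statements to the main theorems
is the following piece of group theory.

\begin{lemma}\label{formal}
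Let $G$ be a group whose commutator subgroup $D$ is simple.
Let $N\subset G$ be a subgroup not containing $D$,
and let $A\subset D$ be a nontrivial normal subgroup of $N$.
Suppose that every subgroup of $G$ containing $A$
lies in $N$ or contains $D$. Then:
\begin{enumerate}
\item $N$ is maximal in $G$ if and only if $ND=G$;
\item $N\cap D$ is the only maximal subgroup of $D$ containing $A$;
\item $N=\Nor(G,A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $ND$ is the smallest subgroup strictly containing $N$,
which gives (1).
The group $N\cap D$ is the largest proper subgroup of $D$ containing $A$,
which gives (2).
Finally, $\Nor(G,A)$ contains $N$.
It does not contain $D$, because $D$ is simple and $1\neq A\neq D$.
So it lies in $N$.
\end{proof}

\section{Maximal subgroups from factor maps}\label{sec:factor}

We attach a Boolean algebra of clopen sets
to each group containing $\pi^*(\sD(\cH))$.
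An element of the group outside $\pi^*(\sF(\cH))$ forces this algebra
to split a fiber, and primeness then forces it to contain every clopen set.

\begin{setting}\label{set:factor}
Throughout this section, $\pi:\cG\to\cH$ satisfies the hypotheses of
Theorem~\ref{main:factor}, $X:=\cG^{(0)}$, $Y:=\cH^{(0)}$,
and $\Gamma$ is a group with
$\pi^*(\sD(\cH))\subset\Gamma\subset\sF(\cG)$.
By a fiber we mean a set $\pi^{-1}(y)\subset X$ with $y\in Y$.
\end{setting}

The groupoid $\cH$ acts on $X$:
if $s(h)=\pi(x)$, then $h\cdot x$ is
the range of the unique lift of $h$ with source $x$.
For a compact open bisection $V\subset\cH$ and a clopen set $P\subset X$,
the set $V\cdot P=r(\pi^{-1}(V)P)$ is clopen.
An \emph{invariant algebra} is a Boolean algebra of clopen subsets of $X$
which contains $\pi^{-1}(Q)$ for all clopen $Q\subset Y$
and is closed under all the operations $P\mapsto V\cdot P$.
The first lemma is our only use of primeness;
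its construction of an intermediate groupoid is that of
\cite[Lemma 3.5]{Ma26a}.

\begin{lemma}\label{prime}
An invariant algebra $\cB$ that separates two points of some fiber
contains all clopen subsets of $X$.
\end{lemma}

\begin{proof}
Write $x\sim x'$ if no member of $\cB$ separates $x$ from $x'$.
By compactness, it is enough to show that $\sim$ is equality.
Each class lies in a fiber.
For $h\in V$ and $\pi(x)=s(h)$ we have
\begin{equation}\label{eq:action}
h\cdot x\in P\iff x\in V^{-1}\cdot P,
\end{equation}
so the action of $\cH$ preserves $\sim$.

In case (a), let $n(x)$ be the size of the class of $x$.
This function is constant on orbits.
Being separated by $\cB$ is an open condition on pairs of points,
so a local trivialization of the covering shows that
$n\leq n(x)$ near $x$.
The set where $n$ is smallest is therefore open and invariant,
and by minimality $n$ is constant.
Its value divides the prime degree and is less than it, so $n=1$.

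In case (b), let $q:X\to Z:=X/{\sim}$ be the map
onto the Stone space of $\cB$,
and let $\rho:Z\to Y$ be the map induced by $\pi$.
The space $Z$ is compact, metrizable and totally disconnected.
By \eqref{eq:action}, the action of $\cH$ descends to
a continuous action on $Z$.
Its transformation groupoid
\[
\cK:=\{(h,z)\in\cH\times Z\mid s(h)=\rho(z)\},
\]
in which $(h,z)$ goes from $z$ to $h\cdot z$, is ample.
If $\pi(x)$ has trivial isotropy, then the image under $q$ of the orbit of $x$
is a dense set of units of $\cK$ with trivial isotropy.
Hence $\cK$ is effective.
Now $\pi$ is the composite of
$g\mapsto(\pi(g),q(s(g)))$ and $(h,z)\mapsto h$.
Both are continuous surjective homomorphisms, bijective on source fibers.
The first is proper because $\pi$ is, and the second because $Z$ is compact.
By hypothesis $\rho$ is not injective, so primeness makes $q$ injective.
\end{proof}

A tower $T=(T_i)_{i\in J}$ in $\cH$ with base $B$ lifts to
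the tower $\wt T:=(\pi^{-1}(T_i))_{i\in J}$ in $\cG$ with base $\pi^{-1}(B)$.
For even $\sigma$ and clopen $Q\subset Y$,
\begin{equation}\label{eq:constants}
\wt T(\sigma,\pi^{-1}(Q))=\pi^*(T(\sigma,Q))\in\Gamma.
\end{equation}
Call $T$ \emph{tall} if its height is at least five, and for such $T$ put
\[
\cB_T:=\{P\subset X\text{ clopen}\mid
\wt T(\sigma,P)\in\Gamma\text{ for all }\sigma\in\Alt(J)\}.
\]
Let $\cB_\Gamma$ be the intersection of the $\cB_T$ over all tall towers.

\begin{lemma}\label{algebra}
\begin{enumerate}
\item $\cB_\Gamma$ is an invariant algebra.
\item Let $T$ be a tall tower with base $B$,
and let $P\subset\pi^{-1}(B)$ be clopen.
If $\wt T(\sigma,P)\in\Gamma$ for one even $\sigma\neq1$,
then $P\in\cB_\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have
\begin{align*}
\wt T(\sigma,X\setminus P)&=\wt T(\sigma)\,\wt T(\sigma,P)^{-1},\\
\wt T([\sigma,\tau],P\cap P')&=[\wt T(\sigma,P),\wt T(\tau,P')],\\
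\wt T(\sigma,V\cdot P)&=\wt{TV}(\sigma,P).
\end{align*}
Since $\Alt(J)$ is perfect, the first two identities and \eqref{eq:constants}
show that each $\cB_T$ is a Boolean algebra containing the sets $\pi^{-1}(Q)$.
The third shows that their intersection is invariant.

(2) For any clopen $P$, the even $\sigma$ with $\wt T(\sigma,P)\in\Gamma$
form a normal subgroup of the simple group $\Alt(J)$,
as one sees by conjugating with $\wt T(\tau)\in\Gamma$ for even $\tau$.
So membership in $\cB_T$ can be tested on a single even $\sigma\neq1$.
It follows that the given $P$ is in $\cB_T$,
and also that $\cB_T$ does not change when $T$ is enlarged
to a higher tower with the same base.

Let $T'$ be another tall tower, with base $B'$.
Orbits in $Y$ are infinite, so $B\cap B'$ has a finite clopen partition
into sets $Q$, each of which is the base of a tall tower $S$
whose ranges avoid those of $TQ$ and of $T'Q$.
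Adjoining $S$ to $TQ$ and to $T'Q$ gives $\cB_{TQ}=\cB_S=\cB_{T'Q}$.
Now $P\cap\pi^{-1}(Q)\in\cB_T$, that is, $P\in\cB_{TQ}$.
Hence $P\in\cB_{T'Q}$.
As $P\subset\pi^{-1}(B)$, we obtain
$\wt{T'}(\tau,P)=\prod_Q\wt{T'Q}(\tau,P)\in\Gamma$ for all even $\tau$.
\end{proof}

We now apply \eqref{eq:key} to produce a member of $\cB_\Gamma$
that splits a fiber.

\begin{lemma}\label{split}
Let $y\in Y$ have trivial isotropy and let $x,x'\in\pi^{-1}(y)$.
If the arrows $\pi(\gamma x)$ and $\pi(\gamma x')$ differ
for some $\gamma\in\Gamma$, then $\cB_\Gamma$ separates $x$ from $x'$.
\end{lemma}

\begin{proof}
For $z\in\pi^{-1}(y)$, the element $\gamma$ permutes $s^{-1}(z)$,
which $\pi$ identifies with $s^{-1}(y)$.
Let $\gamma_z$ be the resulting permutation of $s^{-1}(y)$,
and put $e:=\gamma_x(y)$.
By hypothesis $\gamma_{x'}^{-1}(e)\neq y$.
Choose a three-element set $E_0\subset s^{-1}(y)$
containing $y$ but not $\gamma_{x'}^{-1}(e)$, so that
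\begin{equation}\label{eq:e}
e\in\gamma_x(E_0),\qquad e\notin\gamma_{x'}(E_0).
\end{equation}

Since $y$ has trivial isotropy, all finite subsets of $s^{-1}(y)$ are frames.
Let $S$ be a tower through $E_0$.
The set $K:=\bigcup_{i\in E_0}\pi(\gamma\wt S_i)$ is compact,
so $E:=K\cap s^{-1}(y)$ is finite; it contains $e$.
Take four distinct arrows $a,b,c,d\in s^{-1}(y)\setminus E$
and a tower $T$ through $E\cup\{a,b,c,d\}$.
The compact set $s(K\setminus\bigcup_{j\in E}T_j)$ does not contain $y$.
Restrict $S$ and $T$ to a common base $Q\ni y$ disjoint from this set.

For $z\in\pi^{-1}(Q)$ and $i\in E_0$, there is now a unique $j_z(i)\in E$ with
\[
\gamma\wt S_i\,z=\wt T_{j_z(i)}\,z.
\]
The map $j_z:E_0\to E$ is injective, is locally constant in $z$,
and agrees with $\gamma_z$ when $\pi(z)=y$.
If $\kappa$ is a three-cycle on $E_0$, then
\eqref{eq:conj} and \eqref{eq:constants} give
\[
\alpha:=\gamma\,\wt S(\kappa)\,\gamma^{-1}=\wt T(f)\in\Gamma,
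\]
where $f(z)$ is the three-cycle $j_z\kappa j_z^{-1}$ on $j_z(E_0)\subset E$.
By \eqref{eq:e}, the clopen set
\[
P:=\{z\in\pi^{-1}(Q)\mid f(z)\text{ fixes }e\}
\]
contains $x'$ but not $x$.
By \eqref{eq:key},
\[
\wt T\bigl((e\ a\ c),P\bigr)
=\bigl[\,\alpha\,\wt T((e\ a\ b))\,\alpha^{-1},\ \wt T((e\ c\ d))\,\bigr]
\in\Gamma.
\]
Lemma~\ref{algebra}~(2) shows that $P\in\cB_\Gamma$.
\end{proof}

\begin{proposition}\label{prop:factor}
In Setting~\ref{set:factor},
either $\Gamma\subset\pi^*(\sF(\cH))$ or $\sD(\cG)\subset\Gamma$.
\end{proposition}

\begin{proof}
Let $\gamma\in\Gamma\setminus\pi^*(\sF(\cH))$
and consider the continuous map $\xi:X\to\cH$, $\xi(x):=\pi(\gamma x)$.
If $\xi$ were constant on fibers,
it would descend to a continuous section of $s:\cH\to Y$.
The image $V$ of this section would be compact and open,
with $\gamma=\pi^{-1}(V)$,
and bijectivity of $\pi$ on range fibers would give $V\in\sF(\cH)$.
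So $\xi(x)\neq\xi(x')$ for two points $x,x'$ of some fiber $\pi^{-1}(y)$.

We may assume that $y$ has trivial isotropy.
This is automatic if $\cH$ is principal.
Otherwise $\pi:X\to Y$ is open.
Take disjoint open neighborhoods $W,W'$ of $\xi(x),\xi(x')$.
The nonempty open set $\pi(\xi^{-1}(W))\cap\pi(\xi^{-1}(W'))$
contains a point with trivial isotropy,
and $\xi$ is not constant on the fiber over that point.

By Lemmas~\ref{prime}--\ref{split}, $\cB_\Gamma$ contains every clopen set.
Consequently, a five-element frame $E$ in $\cG$ is good
whenever $\pi\circ r$ is injective on it:
$\pi(E)$ is then a frame, and a tower through it lifts to a tower through $E$.
Finally, let $E$ be any three-element frame in $\cG$.
Since orbits in $Y$ are infinite, there is a set $E'$ of four arrows
with the same source as $E$, on which $\pi\circ r$ is injective
and avoids $\pi(r(E))$.
The frame $E\cup E'$ is the union of the good frames $\{e\}\cup E'$, $e\in E$.
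By Lemma~\ref{good}, $E$ is good and $\sD(\cG)\subset\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:factor}]
Put $N:=\pi^*(\sF(\cH))$, $A:=\pi^*(\sD(\cH))$ and $D:=\sD(\cG)$.
As $\pi$ is not an isomorphism, some fiber contains two points $x\neq x'$.
Take a tower $T$ of height three in $\cG$
whose ranges cover $x$ but not $x'$, and a three-cycle $\sigma$.
The bisection $T(\sigma)\in D$ contains the unit $x'$ but not the unit $x$,
so it is not a preimage under $\pi$.
Thus $D\not\subset N$, and Lemma~\ref{formal} applies
by Proposition~\ref{prop:factor}.
It gives (3) directly.
It also gives (1) and (2), because $H_1(\pi^*)$ has cokernel $\sF(\cG)/ND$
and kernel isomorphic to $(N\cap D)/A$.
\end{proof}

\begin{example}
Let $p$ be any prime.
Consider the graph on $\Z/p$ with a loop at each vertex $k$
and an edge from $k$ to $k+1$.
It covers the graph with one vertex and two loops.
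The associated groupoids $\cG$ and $\cH$ of one-sided shifts of finite type
are admissible \cite[Lemma 6.1]{Ma15},
the induced factor map $\pi:\cG\to\cH$ is a covering of degree $p$,
and $\sF(\cH)$ is Thompson's group $V$.
If $M$ is the adjacency matrix of the larger graph,
then $H_0(\cG)$ and $H_1(\cG)$ are the cokernel and kernel of $M^t-1$
\cite[Theorem 4.14]{Ma12}.
Both vanish, since $M^t-1$ is a permutation matrix.
So $\sF(\cG)$ is perfect by Theorem~\ref{Li},
and $\pi^*(V)$ is maximal in it.
\end{example}

\section{Maximal subgroups from subgroupoids}\label{sec:sub}

For semidirect products, the generation statement follows
from Lemma~\ref{good} alone.

\begin{setting}\label{set:sub}
Throughout this section, $\lambda$, $\cG$ and $\cH$ are as in
Theorem~\ref{main:sub}, $X:=\cG^{(0)}$,
and $\Gamma$ is a group with $\sD(\cG)\subset\Gamma\subset\sF(\cH)$.
Towers and frames are taken in $\cH$.
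\end{setting}

Recall that $\cH$ is $\cG\times\Z/p$ with the product
$(g,a)(h,b)=(g\lambda_a(h),a+b)$.
The \emph{label} $\ell(g,a):=a$ is a continuous homomorphism $\cH\to\Z/p$
with kernel $\cG$.
We identify $\lambda_a$ with $X\times\{a\}\in\sF(\cH)$. Then
\[
N:=\sF(\cG)\rtimes_\lambda\Z/p
=\{\gamma\in\sF(\cH)\mid\ell\text{ is constant on }\gamma\}.
\]
The ranges of the arrows with a given source and a given label
form a $\cG$-orbit.
So infinitely many of them lie in any nonempty open set.

\begin{proposition}\label{prop:sub}
In Setting~\ref{set:sub}, either $\Gamma\subset N$ or $\sD(\cH)\subset\Gamma$.
\end{proposition}

\begin{proof}
A frame with constant label is good.
Indeed, there is a tower $T$ through it on which $\ell$ is constant.
Then $T(\sigma,P)$ lies in $\sF(\cG)$ for all $\sigma$,
and hence in $\sD(\cG)$ for even $\sigma$.

Let $\gamma\in\Gamma\setminus N$.
Among the clopen sets $X_k:=\{x\mid\ell(\gamma x)=k\}$,
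at least two are nonempty, say $X_a$ and $X_{a+t}$ with $t\neq0$.
Let $E$ be any frame, with source $x$.
For each $k\in\Z/p$, choose a set $E_k$ of three arrows
with source $x$ and label $k$,
two with range in $X_a$ and one with range in $X_{a+t}$.
We can arrange that the $3p$ ranges are distinct
and lie outside $r(\gamma^{-1}E)$. Then
\[
E':=E\cup\bigcup_{k\in\Z/p}\gamma E_k
\]
is a frame.
Each $\gamma E_k$ is good by Lemma~\ref{good}~(1),
and its arrows have labels $a+k$, $a+k$ and $a+t+k$.
So the set $L_j$ of arrows in $E'$ with label $j$
has at least three elements, and it is good because its label is constant.
In the sequence
\[
L_a,\ \gamma E_0,\ L_{a+t},\ \gamma E_t,\ L_{a+2t},\ \gamma E_{2t},\ \dots
\]
each term meets the next.
Since $t$ generates $\Z/p$, the terms cover $E'$.
By Lemma~\ref{good}, $E'$ is good, hence so is $E$,
and $\sD(\cH)\subset\Gamma$.
\end{proof}

It remains to locate the elements $\lambda_a$ in the abelianization.

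\begin{lemma}\label{transp}
The group $\sF(\cG)\sD(\cH)$ contains all transpositions of $\cH$
and all $\lambda_a$.
If $p$ is odd, then $\lambda_a\in\sD(\cH)$.
\end{lemma}

\begin{proof}
A transposition has the form $T((1\ 2))$ for a tower $T=(T_1,T_2)$.
After partitioning the base, we may assume that $T_1$ has constant label
and that $T$ extends to a tower $(T_1,T_2,T_3)$
in which $T_3$ has that label too.
Then $T((1\ 3))\in\sF(\cG)$ and $T((1\ 3)(1\ 2))\in\sD(\cH)$,
and their product is $T((1\ 2))$.

The free action of $\Z/p$ on $X$ has a clopen fundamental domain $B$.
For the tower $T=(\lambda_kB)_{k\in\Z/p}$ with base $B$
we have $\lambda_a=T(\sigma)$, where $\sigma$ is translation by $a$.
Thus $\lambda_a$ is a product of transpositions.
For odd $p$, the permutation $\sigma$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:sub}]
Take a tower $T$ through a frame with labels $0,0,1$
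and a three-cycle $\sigma$.
Then $T(\sigma)\in\sD(\cH)$ contains arrows with labels $0$ and $1$,
so $\sD(\cH)\not\subset N$.
The group $\sF(\cG)$ is normal in $N$, and therefore so is $\sD(\cG)$.
By Proposition~\ref{prop:sub}, Lemma~\ref{formal} applies
with $G=\sF(\cH)$ and $A=\sD(\cG)$.

(1) By Lemma~\ref{transp}, $N\sD(\cH)$ equals $L:=\sF(\cG)\sD(\cH)$.
So $N$ is maximal exactly when $L=\sF(\cH)$,
that is, when $H_1(\iota_*)$ is surjective.
By Theorem~\ref{Li} and Lemma~\ref{transp}, $L$ contains $\Ker I_\cH$.
The map $H_1(\iota)$ is induced by extending functions by zero,
so $I_\cH\circ\iota_*=H_1(\iota)\circ I_\cG$.
As $I_\cG$ is surjective, $I_\cH(L)=\Ima H_1(\iota)$.
As $I_\cH$ is surjective,
$L=\sF(\cH)$ is equivalent to surjectivity of $H_1(\iota)$.

(2) This is Lemma~\ref{formal}~(2) and (3).

(3) The claim about odd $p$ is part of Lemma~\ref{transp}.
If all $\lambda_a$ lie in $\sD(\cH)$, the maximal subgroup in (2) is
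\[
N\cap\sD(\cH)=\bigl(\sF(\cG)\cap\sD(\cH)\bigr)\rtimes_\lambda\Z/p.
\]
By uniqueness, $\sD(\cG)\rtimes_\lambda\Z/p$ is maximal
exactly when it equals this group.
This means that $\sF(\cG)\cap\sD(\cH)=\sD(\cG)$,
which is the injectivity of $H_1(\iota_*)$.
\end{proof}

\end{document}
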